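\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Szeg\H{o} Asymptotics for Finite Gap Jacobi Matrices]{A Necessary and Sufficient Condition for Szeg\H{o} Asymptotics of Finite Gap Jacobi Matrices}
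\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Szeg\H{o} asymptotics, orthogonal polynomials, isospectral torus, sum rules}
\subjclass[2020]{42C05, 47B36}

\begin{abstract}
Let $\fre\subset\bbR$ be a finite gap set with $\ell$ gaps, $\ti J$ a point of its isospectral torus, and $J$ an arbitrary half-line Jacobi matrix. We prove that the ratio $p_n/\ti p_n$ of their orthonormal polynomials has a finite nonzero limit on $\bbC\setminus\bbR$ if and only if the distances from the shifts of $J$ to the torus are square summable and $\ell+2$ explicit sums converge. Convergence of the ratio at $\ell+2$ points of the upper half-plane already implies all of this, while $\ell+1$ points never suffice. This extends both directions of the Damanik--Simon theorem to all finite gap sets. We also show that for $\ell\geq1$ the sufficient conditions of Christiansen--Simon--Zinchenko are not necessary. In particular, the parameters of a Szeg\H{o} class matrix can approach those of $\ti J$ arbitrarily slowly.
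\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a finite gap set
\begin{equation}
\fre=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j],\qquad \alpha_1<\beta_1<\alpha_2<\dots<\beta_{\ell+1}.
\end{equation}
Its isospectral torus, $\calT_\fre$, consists of the two-sided Jacobi matrices that have spectrum $\fre$ and are reflectionless there. Let $\ti J\in\calT_\fre$ have parameters $\{\ti a_n,\ti b_n\}_{n\in\bbZ}$. Let $J$ be a half-line Jacobi matrix with parameters $a_n>0$, $b_n\in\bbR$, $n\geq1$, not assumed to be bounded, and put
\[
\delta a_n=a_n-\ti a_n,\qquad \delta b_n=b_n-\ti b_n.
\]
Write $p_n$ and $\ti p_n$ for the orthonormal polynomials of $\{a_n,b_n\}_{n=1}^\infty$ and $\{\ti a_n,\ti b_n\}_{n=1}^\infty$. We say that \emph{Szeg\H{o} asymptotics} holds if $p_n(z)/\ti p_n(z)$ has a finite nonzero limit for every $z\in\bbC\setminus\bbR$. Our aim is to determine exactly when this happens.

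For measures in the Szeg\H{o} class, such asymptotics holds with a suitable $\ti J$; see Widom \cite{Wi}, Peherstorfer--Yuditskii \cite{PY}, and Christiansen--Simon--Zinchenko \cite{CSZ2}. For $\fre=[-2,2]$, Damanik--Simon \cite{DS} found the complete answer: locally uniform Szeg\H{o} asymptotics holds if and only if $\delta a$ and $\delta b$ are square summable and $\sum\delta a_n$, $\sum\delta b_n$ converge. To state what is known for general $\fre$, let $\omega=(\omega_1,\dots,\omega_\ell)$, where $\omega_j$ is the equilibrium measure of $[\alpha_1,\beta_j]$.

\begin{theorem}[Christiansen--Simon--Zinchenko \cite{CSZ3}]\label{T1.1}
Szeg\H{o} asymptotics holds under the following three hypotheses:
\begin{itemize}
\item[(H1)] $\sum_n|\delta a_n|^2+|\delta b_n|^2<\infty$.
\item[(H2)] For all $\kk\in\bbZ^\ell$, the series $\sum_ne^{2\pi i(\kk\cdot\omega)n}\delta a_n$ and $\sum_ne^{2\pi i(\kk\cdot\omega)n}\delta b_n$ converge.
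\item[(H3)] For each $\eps>0$, their partial sums are bounded by $C_\eps e^{\eps|\kk|}$.
\end{itemize}
\end{theorem}

The authors of \cite{CSZ3} expected the converse to hold, and in \cite{CSZrev} they list the question as open even for periodic $\ti J$. It turns out that the right conditions are different. Following Damanik--Killip--Simon \cite{DKS}, let
\begin{equation}
\begin{gathered}
d_n(J,J')=\sum_{k=0}^\infty e^{-k}\bigl(|a_{n+k}-a'_{n+k}|+|b_{n+k}-b'_{n+k}|\bigr),\\
d_n(J,\calT_\fre)=\inf_{J'\in\calT_\fre}d_n(J,J').
\end{gathered}
\end{equation}
Let $J_n$ and $\ti J_n$ be the restrictions of $J$ and $\ti J$ to the sites $1,\dots,n$, and set
\begin{equation}
s_0(n)=\sum_{j=1}^n\log\frac{a_j}{\ti a_j},\qquad
s_k(n)=\frac1k\tr\bigl(J_n^k-\ti J_n^k\bigr),\quad k\geq1.
\end{equation}
For instance, $s_1(n)=\sum_{j\leq n}\delta b_j$. Our main result is the following.

\begin{theorem}\label{T1.2}
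For any $\fre$, $\ti J$, and $J$ as above, the following are equivalent:
\begin{itemize}
\item[(i)] $p_n/\ti p_n$ has a finite nonzero limit at $\ell+2$ distinct points of $\bbC_+=\{\Ima z>0\}$.
\item[(ii)] Szeg\H{o} asymptotics holds, uniformly on compact subsets of $\bbC\setminus\bbR$.
\item[(iii)] The sequences $s_0(n),\dots,s_{\ell+1}(n)$ have finite limits, and
\begin{equation}\label{KS}
\sum_{n=1}^\infty d_n(J,\calT_\fre)^2<\infty.
\end{equation}
\item[(iv)] The sequences $s_0(n),\dots,s_{2\ell+2}(n)$ have finite limits.
\end{itemize}
\end{theorem}

For $\ell=0$, the equivalence of (ii) and (iii) is the Damanik--Simon theorem. If the sums in (iii) diverge, there is still an asymptotic formula. Let
\[
R(z)=\prod_{j=1}^{\ell+1}(z-\alpha_j)(z-\beta_j),
\]
take $\sqrt R$ analytic off $\fre$ and asymptotic to $z^{\ell+1}$, and let $Q_n$ be the polynomial part at infinity of $\sqrt{R(z)}\sum_{k=0}^{\ell+1}s_k(n)z^{-k}$.

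\begin{theorem}\label{T1.3}
Suppose $\delta a_n,\delta b_n\to0$. Then \eqref{KS} holds if and only if $e^{Q_n/\sqrt R}\,p_n/\ti p_n$ converges locally uniformly on $\bbC\setminus\bbR$ to a function without zeros.
\end{theorem}

For square summable perturbations, the criterion is linear.

\begin{corollary}\label{C1.4}
Under {\rm(H1)}, Szeg\H{o} asymptotics holds if and only if the following $\ell+2$ series converge:
\begin{equation}\label{lin}
\sum_n\frac{\delta a_n}{\ti a_n},\qquad
\sum_n\bigl[(\ti J^k)_{nn}\,\delta b_n+2(\ti J^k)_{n,n+1}\,\delta a_n\bigr],\quad 0\leq k\leq\ell.
\end{equation}
\end{corollary}

The weights in \eqref{lin} are real analytic quasiperiodic sequences, so (H2) and (H3) imply convergence by \cite[Lemma~2.3]{CSZ3}. Thus Corollary~\ref{C1.4} contains Theorem~\ref{T1.1}. The examples in Section~\ref{s4} show the following.
\begin{itemize}
\item If $\ell\geq1$, then (H1) is not necessary. In fact, $\delta a_n$ and $\delta b_n$ can decay arbitrarily slowly, even in the Szeg\H{o} class. This answers Open Question~1 of \cite{CSZ2} in the negative.
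\item If $\ell\geq1$, then (H2) is not necessary, even when (H1) holds.
\item Theorem~\ref{T1.2} is sharp. No set of $\ell+1$ points suffices in (i), no condition in (iii) can be omitted, and $2\ell+2$ cannot be lowered in (iv).
\item If $\ti J$ is not periodic, (H1) and (H2) alone are not sufficient.
\end{itemize}

Our proof compares $\log(p_n/\ti p_n)-\log(p_m/\ti p_m)$ with the logarithm of a whole-line perturbation determinant, which a positive sum rule controls up to $\ell+2$ parameters. The use of positive sum rules and semicontinuity comes from Killip--Simon \cite{KS}, and determinants also appear in \cite{DS}. Polynomial weights and exponential renormalization were used for an interval and for the circle in \cite{NPVY,DK}; sum rules on several intervals are studied in \cite{GNR}. For the necessity of \eqref{KS}, and only there, we use Yuditskii's finite gap version \cite{Yu} of the Killip--Simon theorem.

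\section{A Sum Rule}\label{s2}

Let $G(z)=(\ti J-z)^{-1}$ on $\ell^2(\bbZ)$. For two solutions of a Jacobi difference equation, write $W(u,v)=a_n(u_nv_{n+1}-u_{n+1}v_n)$. We need three standard facts about $\calT_\fre$; see \cite[Chaps.~8, 9]{Te} and \cite{CSZ1}.
\begin{itemize}
\item[(T1)] There are real monic polynomials $F_n$ and $H_n$, of degrees $\ell$ and $\ell+1$, such that
\begin{equation}\label{FH}
G_{nn}=-\frac{F_n}{\sqrt R},\qquad 2\ti a_nG_{n,n+1}-1=-\frac{H_n}{\sqrt R},
\end{equation}
and $F_n$ has one zero in each closed gap.
\item[(T2)] Let $\psi^\pm(z)$ be the solutions for $\ti J$ that are $\ell^2$ at $\pm\infty$ and have $\psi_0^\pm=1$, so that $G_{nk}=\psi_n^-\psi_k^+/W(\psi^-,\psi^+)$ for $n\leq k$. They continue analytically from $\bbC_+$ to the interior of $\fre$, where they are linearly independent and complex conjugate.
\item[(T3)] There is a real analytic map $\Phi\colon\bbR^\ell/\bbZ^\ell\to(0,\infty)\times\bbR$ such that, if $J(\theta)$ has parameters $(a_n,b_n)=\Phi(\theta+n\omega)$, then $\theta\mapsto J(\theta)$ is a bijection onto $\calT_\fre$. Here $\theta$ is a smooth function (the Abel map) of the points $(\mu_j,H_0(\mu_j))$ on the real ovals of $y^2=R(x)$, where $\mu_1,\dots,\mu_\ell$ are the zeros of $F_0$.
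\end{itemize}
We normalize $\Phi$ so that $\ti J=J(0)$. It follows that, for all $n$,
\begin{equation}\label{Lip}
\dist(\theta,\theta')\leq C\,d_n(J(\theta),J(\theta')).
\end{equation}
Indeed, the shift acts by translation, so we may take $n=-\ell-1$. Expanding \eqref{FH} at infinity shows that the coefficients of $F_0$ and $H_0$ are polynomials in the $a_k,b_k$ with $|k|\leq\ell+1$. The $\mu_j$ are Lipschitz in these coefficients because the closed gaps are disjoint. Now apply (T3).

By \eqref{FH} and the recurrence, every $G_{nk}$ is of the form $A+B/\sqrt R$ with real polynomials $A,B$. On the interior of $\fre$, put $\psi=\psi^+/|W(\psi^-,\psi^+)|^{1/2}$. Then
\begin{equation}\label{psi}
|W(\bar\psi,\psi)|=1,\qquad |\psi_n(x)|^2=|G_{nn}(x+i0)|\leq C|R(x)|^{-1/2}.
\end{equation}

By a \emph{perturbation} we mean a real symmetric tridiagonal matrix $X$ on $\ell^2(\bbZ)$ with finitely many nonzero entries. Fix $\eta>0$ such that all gaps are longer than $3\eta$ and $a_n\geq2\eta$ throughout $\calT_\fre$. Let $\fre_\eta=\{x\in\bbR:\dist(x,\fre)\leq\eta\}$, and call $X$ \emph{small} if $\|X\|<\eta$. In this section $a_n,b_n$ denote the parameters of $\ti J+X$, and constants do not depend on $X$. For small $X$, define
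\begin{equation}
L_X(z)=\det(1+XG(z))\prod_n\frac{\ti a_n}{a_n},\qquad f_X=\log L_X.
\end{equation}
The series for $\tr\log(1+XG)$ defines $f_X$ where $\dist(z,\fre)>\|X\|$, and makes it real at the real points of this region. The zeros of $L_X$ are the eigenvalues of $\ti J+X$, so they are real. Hence $f_X$ extends analytically to $(\bbC\cup\{\infty\})\setminus\fre_\eta$. Near infinity,
\begin{equation}\label{Taylor}
f_X(z)=-\sum_n\log\frac{a_n}{\ti a_n}-\sum_{k=1}^\infty\frac{\tr\bigl((\ti J+X)^k-\ti J^k\bigr)}{kz^k}.
\end{equation}

\begin{lemma}\label{L2.1}
Let $X$ be small and $x$ interior to $\fre$. Let $u$ solve $(\ti J+X)u=xu$ with $u=\psi$ near $+\infty$. Then
\begin{equation}\label{modL}
|L_X(x+i0)|^2=1+|\psi^TXu|^2.
\end{equation}
If $X$ is supported on the sites $n>m$, and $w$ is the a.c.\ density of the spectral measure of the restriction of $\ti J+X$ to these sites, then
\begin{equation}\label{wlow}
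w(x)\geq c\,|R(x)|^{1/2}\,|L_X(x+i0)|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We first recall why $1/L_X$ is the transmission coefficient (cf.\ \cite{MT}). Let $X$ be supported on the sites $m+1,\dots,n$, let $z\in\bbC_+$, and let $u^\pm$ be the solutions for $\ti J+X$ that equal $\psi^\pm$ near $\pm\infty$. The compression of $G$ to these sites is $T^{-1}$, where $T$ is the corresponding block of $\ti J-z$ with $\ti a_m\psi^-_m/\psi^-_{m+1}$ and $\ti a_n\psi^+_{n+1}/\psi^+_n$ added to its first and last diagonal entries. So $\det(1+XG)=\det(T+X)/\det T$. The recursion for tridiagonal determinants gives
\[
\det(T+X)=(-1)^{n-m-1}a_{m+1}\cdots a_{n-1}\,\frac{W(u^-,u^+)}{\psi^-_{m+1}\psi^+_n}.
\]
Therefore $L_X=W(u^-,u^+)/W(\psi^-,\psi^+)$.

Letting $z\to x$, we get $u=L_X\psi+B\bar\psi$ on the sites $\leq m+1$, for some $B$. Constancy of $W(\bar u,u)$ gives $|L_X|^2-|B|^2=1$. The sequence $\ti a_k(\psi_ku_{k+1}-\psi_{k+1}u_k)$ has increments $-\psi_k(Xu)_k$, vanishes near $+\infty$, and has modulus $|B|$ near $-\infty$. This proves \eqref{modL}. Finally,
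\[
\pi w=\Ima\frac{-u_{m+1}}{\ti a_mu_m}=\frac1{2\ti a_m^2|u_m|^2}
\]
and $|u_m|\leq2|L_X||\psi_m|$, so \eqref{psi} gives \eqref{wlow}.
\end{proof}

Let $P$ be the monic polynomial of degree $\ell$ that vanishes at the midpoints of the gaps. Expand $P\sqrt R=\sum_{k\leq2\ell+2}\kappa_kz^{k-1}$ at infinity, put $V(z)=\sum_{k=1}^{2\ell+2}\kappa_kz^k/k$, and define
\begin{equation}\label{Z}
Z(X)=\kappa_0\sum_n\log\frac{a_n}{\ti a_n}+\tr\bigl(V(\ti J+X)-V(\ti J)\bigr)
\end{equation}
for any perturbation with all $a_n>0$. Note that $\kappa_0$ and $V$ depend only on $\fre$. For $f$ analytic at infinity, let $[\sqrt Rf]_+$ be the polynomial part of $\sqrt Rf$, which has degree at most $\ell+1$, and put
\[
f^\sharp=f-[\sqrt Rf]_+/\sqrt R.
\]

\begin{proposition}\label{P2.2}
Let $X$ be small, and let $E$ run over the eigenvalues of $\ti J+X$ outside $\fre$. Then
\begin{equation}\label{Zlow}
Z(X)\geq c\int_\fre|R|^{1/2}\log|L_X|\,dx+c\sum_E\dist(E,\fre)^{3/2}\geq0.
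\end{equation}
On each compact subset of $(\bbC\cup\{\infty\})\setminus\fre_\eta$,
\begin{equation}\label{fZ}
|f_X^\sharp|\leq CZ(X).
\end{equation}
For distinct points $z_1,\dots,z_{\ell+2}\in\bbC_+$, and for both $f=f_X$ and $f=f_X^\sharp$,
\begin{equation}\label{Zf}
Z(X)\leq C\max_k|f(z_k)|.
\end{equation}
\end{proposition}

\begin{proof}
Since $L_X$ is rational in $z$ and $\sqrt R$, the function $f_X$ is continuous from $\bbC_+$ up to $\bbR$, apart from finitely many logarithmic singularities. Cauchy's formula gives
\begin{equation}\label{Cauchy}
\sqrt{R(z)}\,f_X^\sharp(z)=\int_{\fre_\eta}\frac{d\tau(x)}{x-z},\qquad
d\tau=\frac1\pi\Ima(\sqrt Rf_X)(x+i0)\,dx.
\end{equation}
Put $\sigma_j=(-1)^{\ell+1-j}$. The boundary value of $\sqrt R/|R|^{1/2}$ is $i\sigma_j$ on $(\alpha_j,\beta_j)$, is $\sigma_j$ just to the right of this band, and is $-\sigma_j$ just to its left. For $x\in(\beta_j,\beta_j+\eta)$, we have $\Ima f_X=\pi N(x)$, where $N(x)$ counts the eigenvalues in $(x,\beta_j+\eta)$. For $x\in(\alpha_j-\eta,\alpha_j)$, we have $\Ima f_X=-\pi N(x)$, where $N(x)$ counts those in $(\alpha_j-\eta,x)$. So on the $j$th component of $\fre_\eta$,
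\[
\sigma_j\frac{d\tau}{dx}=
\begin{cases}
\pi^{-1}|R|^{1/2}\log|L_X|,&x\in\fre,\\
|R|^{1/2}N(x),&x\notin\fre.
\end{cases}
\]
This is nonnegative by \eqref{modL}. Also $\sigma_jP\geq c>0$ on that component, so $P\,d\tau\geq c\,d|\tau|$.

Multiply \eqref{Cauchy} by $P$ and compare coefficients of $z^{-1}$, using \eqref{Taylor}. The result is the sum rule
\[
Z(X)=\int P\,d\tau,
\]
which yields \eqref{Zlow} and \eqref{fZ}.

For either choice of $f$, the difference $P\sqrt Rf-\int(x-z)^{-1}P(x)\,d\tau(x)$ is a polynomial of degree at most $2\ell+1$. Let $\Pi(z)=\prod_{k=1}^{\ell+2}(z-z_k)(z-\bar z_k)$. The divided difference $h\mapsto\sum_{\Pi(\zeta)=0}h(\zeta)/\Pi'(\zeta)$ annihilates such polynomials and sends $(x-z)^{-1}$ to $1/\Pi(x)$. Thus
\[
\int\frac{P\,d\tau}{\Pi}=2\Real\sum_{k=1}^{\ell+2}\frac{(P\sqrt Rf)(z_k)}{\Pi'(z_k)}.
\]
Since $0<\Pi\leq C$ on $\fre_\eta$, \eqref{Zf} follows.
\end{proof}

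The next lemma says that a slow drift along the torus contributes to $Z$ only at second order in its speed. Write $y_n(\theta)=\Phi(\theta+n\omega)$ for $\theta\in\bbR^\ell$.

\begin{lemma}\label{L2.3}
Suppose $\ti J+X$ has parameters $(a_n,b_n)=y_n(t_n)+e_n$, where $t_n\in\bbR^\ell$ and $e_n\in\bbR^2$ are finitely supported sequences with $|t_n|\leq1$ and $|e_n|\leq\eta$. Then
\[
|Z(X)|\leq C\sum_n\bigl(|t_{n+1}-t_n|^2+|e_n|^2\bigr).
\]
\end{lemma}

\begin{proof}
At a two-sided matrix $J'$ with parameters $x_n=(a_n,b_n)$, the gradient of \eqref{Z} with respect to $x_n$ is
\[
\Gamma_n(x)=\bigl(\kappa_0/a_n+2V'(J')_{n,n+1},\ V'(J')_{nn}\bigr).
\]
This is a smooth function of the $x_k$ with $|k-n|\leq D=2\ell+2$, and it does not involve $\ti J$. Let $K_{nk}(\theta)$ be the $2\times2$ matrix $\partial\Gamma_n/\partial x_k$ at $J(\theta)$. Apply \eqref{Zlow} with $J(\theta)$ in place of $\ti J$. It shows that $\Gamma_n(y(\theta))=0$ and that the symmetric block matrix $K(\theta)$ is nonnegative on finitely supported sequences. Differentiating in $\theta$, with $y_k'$ the Jacobian matrix, we get
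\begin{equation}\label{null}
\sum_kK_{nk}y_k'=0,\qquad\sum_n(y_n')^TK_{nk}=0.
\end{equation}
Put $B_{nk}=(y_n')^TK_{nk}y_k'$. Then $B$ is symmetric, nonnegative, and banded, and $\sum_kB_{nk}=0$. All these blocks are bounded and Lipschitz in $\theta$, uniformly in $n$ and $k$.

We claim that for all $j$ and $\theta$,
\begin{equation}\label{flux}
S_j(\theta):=\sum_{n\leq j<k}\bigl(B_{nk}(\theta)-B_{kn}(\theta)\bigr)=0.
\end{equation}
Take $v,v'\in\bbR^\ell$ and $N>2D$. Let $\chi_n$ equal $1$ for $|n-j|\leq N$, equal $0$ for $|n-j|\geq2N$, and be linear in between. Let $\xi_n=\chi_nv$. Let $\zeta_n=v'$ for $j<n\leq j+3N$ and $\zeta_n=0$ otherwise. Because the row sums of $B$ vanish,
\[
\langle\xi,B\xi\rangle=-\frac12\sum_{n,k}(\chi_n-\chi_k)^2\,v^TB_{nk}v=O(1/N).
\]
For the same reason, $B\zeta$ is supported within distance $D$ of $j$ and $j+3N$, so $\langle\zeta,B\zeta\rangle=O(1)$ and $\langle\xi,B\zeta\rangle=v^TS_jv'$. The Schwarz inequality for $B$ gives \eqref{flux} as $N\to\infty$.

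Now follow the path $x_n(s)=y_n(st_n)+se_n$, $0\leq s\leq1$, from $\ti J$ to $\ti J+X$. Put $\rho_n=\sum_{|k-n|\leq D}(|t_{k+1}-t_k|+|e_k|)$. Expanding $\Gamma_n$ about the point $J(st_n)$ of the torus, we find
\[
\Gamma_n(x(s))=s\sum_kK_{nk}(st_n)\bigl[y_k'(st_n)(t_k-t_n)+e_k\bigr]+O(\rho_n^2).
\]
Since $dx_n/ds=y_n'(st_n)t_n+e_n$,
\begin{align*}
\frac{dZ}{ds}&=s\sum_{n,k}t_n^TB_{nk}(st_n)(t_k-t_n)\\
&\quad+s\sum_{n,k}t_n^T\,y_n'(st_n)^TK_{nk}(st_n)\,e_k+O\Bigl(\sum_n\rho_n^2\Bigr).
\end{align*}
In the second sum, replacing $t_n$ by $t_k$ throughout costs $O(\sum\rho_n^2)$, and the sum over $n$ then vanishes by \eqref{null}. In the first, write $t_k-t_n$ as a signed sum of increments $t_{j+1}-t_j$, and replace $t_n$ by $t_j$ in the coefficient of the $j$th increment. The cost is of the same order, and what remains is
\[
\sum_jt_j^TS_j(st_j)(t_{j+1}-t_j)=0.
\]
So $dZ/ds=O(\sum\rho_n^2)$, and integration in $s$ completes the proof.
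\end{proof}

\section{Szeg\H{o} Asymptotics}\label{s3}

We return to the half-line matrix $J$. The first lemma is a variant of Simon's theorem on ratio asymptotics \cite{Si}.

\begin{lemma}\label{L3.1}
If $p_n/\ti p_n$ has a finite nonzero limit at one point $z\in\bbC_+$, then $\delta a_n,\delta b_n\to0$.
\end{lemma}

\begin{proof}
Let $r_n=p_n(z)/p_{n-1}(z)$. The recurrence gives
\[
a_nr_n=z-b_n-\frac{a_{n-1}}{r_{n-1}},\qquad
a_n|p_{n-1}|^2\Ima r_n=\Ima z\sum_{k<n}|p_k|^2,
\]
and the same holds with tildes. The second identity gives $\ti a_n\Ima\ti r_n\geq\Ima z$, and the first then confines $\ti r_n$ to a compact subset of $\bbC_+$. As $r_n/\ti r_n\to1$, we get $\Ima r_n/\Ima\ti r_n\to1$. Since $z$ is not an eigenvalue, $\sum|\ti p_k|^2=\infty$. Hence $\sum_{k<n}|p_k|^2/\sum_{k<n}|\ti p_k|^2$ and $|p_{n-1}/\ti p_{n-1}|^2$ have the same nonzero limit. The second identity now gives $a_n/\ti a_n\to1$, and the first gives $\delta b_n\to0$.
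\end{proof}

Suppose for now that $\delta a_n,\delta b_n\to0$. Let $X_{m,n}$ be the perturbation with parameters $\delta a_k,\delta b_k$ for $m<k\leq n$ and zero otherwise. It is small for large $m$. Limits in $m,n$ are always taken as $m\to\infty$, uniformly in $n>m$. Put
\[
\Lambda=\|\ti J\|+\eta+3\sup_n(|\delta a_n|+|\delta b_n|),\qquad
\Omega=(\bbC\cup\{\infty\})\setminus[-\Lambda,\Lambda].
\]
Let $g_n$ be the branch of $\log(p_n/\ti p_n)$ on $\Omega$ that is real at infinity. Since $p_n=\det(z-J_n)/(a_1\cdots a_n)$,
\begin{equation}\label{gn}
g_n(z)=-\sum_{k=0}^\infty s_k(n)z^{-k}\quad\text{near }\infty,\qquad
g_n^\sharp=g_n+Q_n/\sqrt R.
\end{equation}

\begin{lemma}\label{L3.2}
If $\delta a_n,\delta b_n\to0$, then locally uniformly on $\Omega$,
\[
g_n-g_m-f_{X_{m,n}}\to0\quad\text{and}\quad g_n^\sharp-g_m^\sharp-f_{X_{m,n}}^\sharp\to0.
\]
\end{lemma}

\begin{proof}
For $z$ in a compact subset of $\Omega$, the function $(x-z)^{-1}$ can be approximated on $[-\Lambda,\Lambda]$ by polynomials of degree $N$ with error $Ce^{-\gamma N}$, for some $\gamma>0$. This gives a \emph{locality estimate}: if two self-adjoint tridiagonal matrices of norm at most $\Lambda$ coincide within distance $N$ of a site $k$, then the $(k,k)$ and $(k,k+1)$ entries of their resolvents differ by $O(e^{-\gamma N})$.

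Differentiating the determinant in a coupling constant gives
\begin{equation}\label{int}
f_X(z)=-\sum_k\log\Bigl(1+\frac{X_{k,k+1}}{\ti a_k}\Bigr)+\int_0^1\tr\bigl[X(\ti J+tX-z)^{-1}\bigr]\,dt.
\end{equation}
Likewise, $g_n+s_0(n)$ is given by the same integral with $\ti J_n$ and $J_n-\ti J_n$ in place of $\ti J$ and $X$. In $g_n-g_m-f_{X_{m,n}}$ the logarithms cancel. Collect the terms of the traces that carry the factor $\delta a_k$ or $\delta b_k$. For $k\leq m$, apply the locality estimate to the resolvents in $g_n$ and $g_m$. For $m<k\leq n$, apply it to those in $g_n$ and $f_{X_{m,n}}$. We obtain
\[
|g_n-g_m-f_{X_{m,n}}|\leq C\sum_k(|\delta a_k|+|\delta b_k|)\bigl(e^{-\gamma|k-m|}+e^{-\gamma|k-n|}\bigr)\to0.
\]
The second claim follows because $f\mapsto f^\sharp$ is linear and preserves locally uniform convergence on $\Omega$.
\end{proof}

In particular, $g_{n+1}-g_n\to0$, by \eqref{int}. So $e^{g_n(z)}$ has a finite nonzero limit if and only if $g_n(z)$ converges. The same is true of $g_n^\sharp$.

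We quote the part of Yuditskii's theorem that we need.

\begin{theorem}[{\cite[Thm.~1.5 and Remark~1.7]{Yu}}]\label{T3.3}
Let $J$ be a bounded half-line Jacobi matrix with essential spectrum $\fre$, a.c.\ spectral density $w$, and eigenvalues $E$ outside $\fre$. If
\[
\int_\fre|R|^{1/2}|\log w|\,dx+\sum_E\dist(E,\fre)^{3/2}<\infty,
\]
then \eqref{KS} holds.
\end{theorem}

\begin{proposition}\label{P3.4}
If $\delta a_n,\delta b_n\to0$, then \eqref{KS} holds if and only if $Z(X_{m,n})\to0$.
\end{proposition}

\begin{proof}
Assume \eqref{KS}. Write $d_k=d_k(J,\calT_\fre)$ and choose $\theta_k$ such that $d_k(J,J(\theta_k))=d_k$. Then $d_k(J(\theta_k),\ti J)\leq2d_k(J,\ti J)\to0$, so by \eqref{Lip} we can represent the $\theta_k$ by vectors in $\bbR^\ell$ that tend to $0$. Since $d_{k+1}(J,J')\leq e\,d_k(J,J')$, \eqref{Lip} also gives
\[
|\theta_{k+1}-\theta_k|\leq C(d_k+d_{k+1})
\]
for large $k$. Apply Lemma~\ref{L2.3} with $t_k=\theta_k$ and $e_k=(a_k,b_k)-y_k(\theta_k)$ for $m<k\leq n$, and with both equal to zero otherwise. As $|e_k|\leq d_k$,
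\[
Z(X_{m,n})\leq C\Bigl(|\theta_{m+1}|^2+|\theta_n|^2+\sum_{k>m}d_k^2\Bigr)\to0.
\]

Conversely, assume $Z(X_{m,n})\to0$. Fix $m$ such that $X_{m,n}$ is small and $Z(X_{m,n})\leq1$ for all $n>m$. Let $J^{(m,n)}$ and $J^{(m)}$ be the restrictions of $\ti J+X_{m,n}$ and $J$ to the sites $k>m$, and let $w_n$ and $w$ be their a.c.\ densities. These matrices have essential spectrum $\fre$, and $J^{(m,n)}\to J^{(m)}$ in norm as $n\to\infty$. Cutting a Jacobi matrix at one bond is a rank two perturbation, so it changes the number of eigenvalues in any interval of $\bbR\setminus\fre$ by at most two. Hence \eqref{Zlow} and \eqref{wlow} give, uniformly in $n$,
\[
\sum_{E\in\sigma(J^{(m,n)})\setminus\fre}\dist(E,\fre)^{3/2}\leq C,\qquad
\int_\fre|R|^{1/2}\log w_n\,dx\geq-C.
\]
The first bound passes to $J^{(m)}$ by Fatou's lemma. The second passes to $w$ because the spectral measures converge weakly and the entropy is weakly upper semicontinuous \cite[Sect.~5]{KS}. Also $\log_+w\leq w$ is integrable. Theorem~\ref{T3.3} gives \eqref{KS} for $J^{(m)}$, and therefore for $J$, since $\calT_\fre$ is shift invariant.
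\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
If \eqref{KS} holds, then $Z(X_{m,n})\to0$. By \eqref{fZ} and Lemma~\ref{L3.2}, $g_n^\sharp$ is locally uniformly Cauchy on $\Omega$. By \eqref{gn}, this is the asserted convergence. Conversely, if $e^{g_n^\sharp}$ has finite nonzero limits at $\ell+2$ points of $\bbC_+$, then $g_n^\sharp$ converges there, so $f^\sharp_{X_{m,n}}\to0$ there. By \eqref{Zf}, $Z(X_{m,n})\to0$, and Proposition~\ref{P3.4} gives \eqref{KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Each of the four conditions implies $\delta a_n,\delta b_n\to0$. For (i) and (ii), this is Lemma~\ref{L3.1}. For (iii) and (iv), it follows from the convergence of $s_0$ and $s_1$. Clearly (ii) implies (i).

Assume (i). Then $g_n$ converges at the given points $z_k$, so $f_{X_{m,n}}(z_k)\to0$. By \eqref{Zf} and \eqref{fZ}, $f^\sharp_{X_{m,n}}\to0$ locally uniformly on $\Omega$. The polynomials $[\sqrt Rf_{X_{m,n}}]_+$, of degree at most $\ell+1$, then tend to zero at $\ell+2$ points, so their coefficients tend to zero. Thus $f_{X_{m,n}}\to0$, and $g_n$ converges, locally uniformly on $\Omega$. Since $\infty\in\Omega$, \eqref{gn} gives (iv).

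Assume (iv). Comparing Taylor coefficients in Lemma~\ref{L3.2}, we find
\[
Z(X_{m,n})=\sum_{k=0}^{2\ell+2}\kappa_k\bigl(s_k(n)-s_k(m)\bigr)+o(1)\to0.
\]
Proposition~\ref{P3.4} now gives (iii).

Finally, if (iii) holds, the polynomials $Q_n$ converge, and Theorem~\ref{T1.3} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.4}]
By Young's inequality, (H1) implies \eqref{KS}. Write $X=X_{m,n}$. Its Hilbert--Schmidt norm $\|X\|_2$ tends to zero. By Lemma~\ref{L3.2} and \eqref{Taylor}, for $k\geq0$,
\[
s_{k+1}(n)-s_{k+1}(m)=\tr(\ti J^kX)+O(\|X\|_2^2)+o(1).
\]
Also $s_0(n)-s_0(m)=\sum_{m<j\leq n}\delta a_j/\ti a_j+O(\|X\|_2^2)$. So $s_0,\dots,s_{\ell+1}$ are Cauchy exactly when the series \eqref{lin} converge.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{P3.4} shows that Szeg\H{o} asymptotics forces the a.c.\ density of $J^{(m)}$, and hence that of $J$, to be positive a.e.\ on $\fre$. Under (H1), this positivity is already contained in \cite{Yu}.
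\end{remark}

\section{Examples}\label{s4}

Throughout this section, $\ti J$ is an arbitrary point of $\calT_\fre$ unless stated otherwise. We first show that Szeg\H{o} asymptotics imposes no rate of decay.

\begin{example}\label{E4.1}
Let $\ell\geq1$, and let $\ti J(t)$ solve the Toda equations
\[
\dot a_n=a_n(b_{n+1}-b_n),\qquad\dot b_n=2(a_n^2-a_{n-1}^2)
\]
with $\ti J(0)=\ti J$. This flow preserves $\calT_\fre$ \cite[Chap.~13]{Te}, so the first two $t$-derivatives of the parameters are uniformly bounded. Choose integers $0=n_0<n_1<\cdots$ and put
\[
t_n=2^{-r}\ \text{ for }n_r<n\leq n_{r+1},\qquad a_n=\ti a_n(t_n),\quad b_n=\ti b_n(t_n).
\]
Then $d_n(J,\calT_\fre)\leq C\sum_ke^{-k}(t_n-t_{n+k})$ is summable, so \eqref{KS} holds.

Let $q_n(t)$ be $\log\ti a_n(t)$ or $(\ti J(t)^k)_{nn}$. The Toda equations and their Lax form give $\dot q_n=I_n-I_{n-1}$, with $I_n=\ti b_{n+1}(t)$ or $I_n=2\ti a_n(t)(\ti J(t)^k)_{n,n+1}$, respectively. The $I_n$ are uniformly bounded, so
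\[
\sum_{n=1}^N\bigl(q_n(t_n)-q_n(0)\bigr)=\int_0^{t_N}I_N\,dt-\int_0^{t_1}I_0\,dt+\sum_{n=1}^{N-1}\int_{t_{n+1}}^{t_n}I_n\,dt
\]
converges as $N\to\infty$. In the first case this sum is $s_0(N)$. In the second, for $k<n\leq N-k$,
\[
(J_N^k-\ti J_N^k)_{nn}=q_n(t_n)-q_n(0)+O(t_{n-k}-t_{n+k}),
\]
where the error is summable and independent of $N$. The first $k$ diagonal entries are eventually constant in $N$, and the last $k$ tend to zero. So every $s_k$ converges, and Szeg\H{o} asymptotics holds by Theorem~\ref{T1.2}.

Moreover, $J$ is in the Szeg\H{o} class. Cut $J$ after the sites $n_1,\dots,n_r$, which is a perturbation of rank $2r$. Each of the $r$ finite pieces is a block of an element of $\calT_\fre$, so it has at most four eigenvalues in each component of $\bbR\setminus\fre$. The infinite piece is the restriction of a two-sided matrix within $C2^{-r}$ of $\ti J$, so it has at most two eigenvalues in each component of $\{x:\dist(x,\fre)>C2^{-r}\}$. Hence $J$ has $O(r)$ eigenvalues in that set, and
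\[
\sum_E\dist(E,\fre)^{1/2}<\infty.
\]
Since $s_0$ converges, $a_1\cdots a_n/\operatorname{cap}(\fre)^n$ is bounded away from $0$ and $\infty$, as it is for $\ti J$. By \cite[Thm.~4.1]{CSZ2}, these two properties imply the Szeg\H{o} condition $\int_\fre|R|^{-1/2}\log w\,dx>-\infty$.

Finally, the parameters of $\ti J$ are not constant because $\ell\geq1$. So the Toda vector field at $\ti J$ is a nonzero almost periodic sequence. It follows that $|\delta a_n|+|\delta b_n|\geq ct_n$ for all large $n$ in a set with bounded gaps. By choosing the $n_r$ sparse, we can make $t_n$ eventually exceed any given sequence that tends to zero. In particular, we can arrange that $\sum|\delta a_n|^p+|\delta b_n|^p=\infty$ for every $p<\infty$.
\end{example}

The next two examples are built from widely separated blocks.

\begin{lemma}\label{L4.2}
Let $X_1,X_2,\dots$ be small perturbations supported on the sites $0,\dots,N$, with $\|X_r\|\to0$. Choose positive integers $n_r$ such that $n_{r+1}-n_r>N+r$ and $\dist(n_r\omega,\bbZ^\ell)\leq2^{-r}$. Add to $\ti J$ the translate of $X_r$ by $n_r$, for every $r$, and let $J$ be the restriction to the half-line. Then
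\[
g_n-\sum_{n_r\leq n}f_{X_r}
\]
converges locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
Split formula \eqref{int} for $f_{X_{m,n}}$ into the contributions of the blocks. At most two blocks are cut by $m$ and $n$, and they contribute $o(1)$. Consider the contribution of a complete block $r$. Removing the other blocks from the resolvent changes it by $O(e^{-\gamma r})$, by the locality estimate. Translating back by $n_r$ replaces $\ti J$ by $J(n_r\omega)$, which is within $C2^{-r}$ of $\ti J$. So the contribution is $f_{X_r}+O(e^{-\gamma r}+2^{-r})$. Now apply Lemma~\ref{L3.2}.
\end{proof}

For any perturbation $Y$, expand $f_{\eps Y}=\eps f_Y^{(1)}+\eps^2f_Y^{(2)}+\cdots$. By \eqref{FH},
\begin{equation}\label{f1}
\sqrt R\,f_Y^{(1)}=-\sum_n\bigl(Y_{nn}F_n+Y_{n,n+1}H_n/\ti a_n\bigr).
\end{equation}

\begin{example}\label{E4.3}
Let $\ell\geq1$. We show that (H1) and Szeg\H{o} asymptotics do not imply (H2). The perturbations whose parameters $Y_{nn},Y_{n,n+1}$ vanish unless $0\leq n\leq\ell$ form a space of dimension $2\ell+2>\ell+2$. By \eqref{f1}, it contains some $Y\neq0$ with $f_Y^{(1)}=0$, and we may take $Y$ small. Use Lemma~\ref{L4.2} with $X_r=Y/r$. Then (H1) holds, and so does Szeg\H{o} asymptotics, because $f_{X_r}=O(r^{-2})$.

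The numbers $0,\omega_1,\dots,\omega_\ell$ are distinct mod $1$. By the Vandermonde determinant, for one of them, say $\lambda$, either $\sum_ne^{2\pi i\lambda n}Y_{nn}$ or $\sum_ne^{2\pi i\lambda n}Y_{n,n+1}$ equals some $c\neq0$. The $r$th block contributes $ce^{2\pi i\lambda n_r}/r\sim c/r$ to the corresponding series in (H2), which therefore diverges.
\end{example}

For sharpness, we need to know which first and second order terms can occur.

\begin{lemma}\label{L4.4}
{\rm(a)} Every real polynomial of degree at most $\ell+1$ equals $\sqrt Rf_Y^{(1)}$ for some perturbation $Y$.

{\rm(b)} Let $\Pi$ be a polynomial of degree at most $2\ell+2$ that is positive on $\bbR$. There are perturbations $Y_0,\dots,Y_M$ such that
\[
h=f_{Y_0}^{(1)}+2\sum_{j=1}^Mf_{Y_j}^{(2)}
\]
is not identically zero, vanishes at the zeros of $\Pi$, and is $O(z^{\deg\Pi-2\ell-2})$ at infinity.
\end{lemma}

\begin{proof}
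(a) Let $\mathcal V$ be the real span of all $F_n$ and $H_n$. The formula for $G_{nk}$ in (T2) and the recurrence give
\begin{gather*}
2(z-\ti b_n)F_n=H_n+H_{n-1},\qquad H_n^2-4\ti a_n^2F_nF_{n+1}=R,\\
(z-\ti b_n)(H_n-H_{n-1})=2(\ti a_n^2F_{n+1}-\ti a_{n-1}^2F_{n-1}).
\end{gather*}
The elements of $\mathcal V$ of degree at most $\ell$ are spanned by the $F_n$ and the $H_n-H_{n-1}$, so multiplication by $z$ maps them into $\mathcal V$. Let $q\neq0$ have least degree in $\mathcal V$. By division with remainder, $\mathcal V$ consists exactly of the multiples of $q$ of degree at most $\ell+1$. Then $q^2$ divides $R$, so $q$ is constant. Now use \eqref{f1}.

(b) Up to a real constant, $f_Y^{(2)}$ is $-\frac12\tr(YG)^2$. So it is analytic off $\fre$, real on $\bbR\setminus\fre$, and $O(1/|R|)$ near $\fre$. Applying \eqref{modL} to $\eps Y$ gives $\Real f_Y^{(2)}=\frac12|\psi^TY\psi|^2$ on the interior of $\fre$. As in \eqref{Cauchy},
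\begin{equation}\label{nu}
\sqrt R\,(f_Y^{(2)})^\sharp=\int_\fre\frac{d\nu_Y(x)}{x-z},\qquad
d\nu_Y=\frac{\sigma_j}{2\pi}|R|^{1/2}|\psi^TY\psi|^2\,dx\ \text{ on }[\alpha_j,\beta_j].
\end{equation}

We claim that for each $x_0$ interior to $\fre$ there are perturbations $Y^N$ such that the total mass of $|\nu_{Y^N}|$ tends to infinity, while its mass outside any neighborhood of $x_0$ stays bounded. Let $\varphi=\Real\psi(x_0)$ and
\[
W_n(x)=\ti a_n\bigl(\varphi_n\psi_{n+1}(x)-\varphi_{n+1}\psi_n(x)\bigr).
\]
Then $W_n-W_{n-1}=(x-x_0)\varphi_n\psi_n$. The sum $\sum_{n=1}^N\varphi_n\psi_n(W_n+W_{n-1})$ is a real tridiagonal quadratic form in $\psi$ whose coefficients do not depend on $x$. Call its matrix $Y^N$. By telescoping,
\[
\psi^TY^N\psi=\frac{W_N^2-W_0^2}{x-x_0}=(W_N+W_0)\sum_{n=1}^N\varphi_n\psi_n.
\]
Away from $x_0$, this is $O(|R|^{-1/2})$ uniformly in $N$, by \eqref{psi}. That bounds the mass there. At $x_0$ we have $|W_n|=\frac12$, so $\varphi_n^2+\varphi_{n+1}^2\geq c$ and
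\[
|\psi^TY^N\psi|\geq\sum_{n=1}^N\varphi_n^2\geq c'N,\qquad N\geq2.
\]
The transfer matrices at $x_0$ are bounded, so Gronwall's inequality gives $|\psi_n(x)-\psi_n(x_0)|\leq CN|x-x_0|$ for $0\leq n\leq N+1$ and $|x-x_0|\leq1/N$. Thus $|\psi^TY^N\psi|\geq c'N/2$ on an interval of length comparable to $1/N$. The claim follows.

Consider the vectors $(\int x^k\,d\nu_Y/\Pi)_{k=0}^{\ell-1}\in\bbR^\ell$, for all $Y$ with $\nu_Y\neq0$. Their convex hull contains $0$. Otherwise, separation gives a real polynomial $q\neq0$ of degree less than $\ell$ with $\int q\,d\nu_Y/\Pi\geq0$ for all $Y$. By the claim, $\sigma_jq\geq0$ on the $j$th band for every $j$. Then $q$ changes sign at least $\ell$ times, which is impossible.

Since $\nu_{tY}=t^2\nu_Y$, we obtain $Y_1,\dots,Y_M$ such that $\nu=2\sum_j\nu_{Y_j}$ satisfies $\int x^k\,d\nu/\Pi=0$ for $k<\ell$. We have $\nu\neq0$ because all the $\nu_Y$ have the same sign on each band. Define $h$ by
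\[
\sqrt{R(z)}\,h(z)=\Pi(z)\int\frac{d\nu(x)}{\Pi(x)(x-z)}.
\]
The integral is $O(z^{-\ell-1})$, so $h$ has the three required properties. Moreover, $\sqrt Rh-\int(x-z)^{-1}d\nu$ is a real polynomial, of degree at most $\ell+1$ by the bound at infinity. By \eqref{nu} and part (a), $h-2\sum_jf_{Y_j}^{(2)}=f_{Y_0}^{(1)}$ for some $Y_0$.
\end{proof}

\begin{example}\label{E4.5}
We show that Theorem~\ref{T1.2} is sharp for every $\ell\geq0$. Take $Y_0,\dots,Y_M$ from Lemma~\ref{L4.4}(b), and let $\eps_r=cr^{-1/2}$ with $c>0$ small. Apply Lemma~\ref{L4.2} to the sequence obtained by listing the groups
\[
\eps_r^2Y_0,\quad\eps_rY_1,\quad-\eps_rY_1,\quad\dots,\quad\eps_rY_M,\quad-\eps_rY_M
\]
for $r=1,2,\dots$. The functions $f_X$ in the $r$th group add up to $\eps_r^2h+O(\eps_r^4)$. Hence $g_n-\lambda_nh$ converges locally uniformly on $\Omega$ for some $\lambda_n\to\infty$. Since $h\not\equiv0$, Szeg\H{o} asymptotics fails.

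Given any $z_1,\dots,z_{\ell+1}\in\bbC_+$, choose $\Pi=\prod_k(z-z_k)(z-\bar z_k)$. Then $p_n/\ti p_n$ has a finite nonzero limit at each $z_k$. So these points do not suffice in (i).

Choose instead $\Pi=1$. Then $h=O(z^{-2\ell-2})$, so $s_0,\dots,s_{2\ell+1}$ converge. Thus $2\ell+2$ cannot be lowered in (iv), and \eqref{KS} cannot be omitted from (iii).

Finally, fix $k\leq\ell+1$. By Lemma~\ref{L4.4}(a), there is a small $Y$ such that, among the Taylor coefficients of $f_Y^{(1)}$ at infinity of orders $0,\dots,\ell+1$, exactly the $k$th is nonzero. With $X_r=Y/r$, all conditions in (iii) hold except the convergence of $s_k$.
\end{example}

In the periodic case, (H3) follows from (H2). Our last example shows that in no other case can (H3) simply be deleted from Theorem~\ref{T1.1}.

\begin{example}\label{E4.6}
Suppose $\ti J$ is not periodic, so $\ell\geq1$. Let $\calM\subset\bbR/\bbZ$ be the group generated by the $\omega_j$. We claim that one of the sequences
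\[
1/\ti a_n,\qquad\ti a_n,\qquad(\ti J^k)_{nn},\quad k\leq\ell,
\]
is not a trigonometric polynomial with frequencies in $\calM$.

Suppose they all are. Choose $p\geq1$ such that $p\calM\cong\bbZ^d$ for some $d$. On each residue class mod $p$, the sequences become Laurent polynomials in $d$ variables. Order $\bbZ^d$ lexicographically, and call the largest exponent that occurs the degree. Degrees add under multiplication, and a nonconstant real sequence has positive degree. From $\ti a_n\cdot(1/\ti a_n)=1$, we see that $\ti a_n$ is constant on each class. So $\ti b_n$ is nonconstant on some class. Take a class on which its degree $\beta>0$ is maximal. On that class, $(\ti J^k)_{nn}$ has degree $k\beta$, coming from the term $\ti b_n^k$. But the coefficient of $z^{-1}$ in $\sqrt RG_{nn}$ vanishes. This expresses $(\ti J^{\ell+1})_{nn}$ as a linear combination, with constant coefficients, of the $(\ti J^k)_{nn}$ with $k\leq\ell$, which is a contradiction.

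Let $h_n$ be the sequence given by the claim. For each $r\geq1$, linear algebra provides a finitely supported real sequence $v^{(r)}$ with
\[
\sum_nh_nv_n^{(r)}=1,\qquad\sum_ne^{2\pi i(\kk\cdot\omega)n}v_n^{(r)}=0\quad\text{for }|\kk|\leq r.
\]
Every translate of $v^{(r)}$ has the second property. By almost periodicity, there are translates arbitrarily far to the right whose pairing with $h$ exceeds $\frac12$. For $r=1,2,\dots$ in turn, place $N_r$ such translates of $v^{(r)}/N_r$ on successive disjoint intervals of the half-line, where $N_r$ is so large that
\[
\bigl(\|v^{(r)}\|_1+\|v^{(r)}\|_1^2\bigr)/N_r\leq\eta2^{-r}.
\]
Use the resulting sequence as $\delta a$ if $h_n=\ti a_n^{\pm1}$ and as $\delta b$ otherwise, and set the other one to zero. Then (H1) and (H2) hold, but one of the series \eqref{lin} diverges. By Corollary~\ref{C1.4}, Szeg\H{o} asymptotics fails.
\end{example}

\begin{thebibliography}{99}

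\bibitem{CSZ1} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, I. The isospectral torus}, Constr. Approx. \textbf{32} (2010), 1--65.

\bibitem{CSZ2} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H{o} class}, Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{CSZ3} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, III. Beyond the Szeg\H{o} class}, Constr. Approx. \textbf{35} (2012), 259--272.

\bibitem{CSZrev} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices: a review}, Proc. Sympos. Pure Math. \textbf{87} (2013), 87--103.

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010), 1931--2010.

\bibitem{DS} D.~Damanik and B.~Simon, \emph{Jost functions and Jost solutions for Jacobi matrices, I. A necessary and sufficient condition for Szeg\H{o} asymptotics}, Invent. Math. \textbf{165} (2006), 1--50.

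\bibitem{DK} S.~Denisov and S.~Kupin, \emph{Asymptotics of the orthogonal polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory \textbf{139} (2006), 8--28.

\bibitem{GNR} F.~Gamboa, J.~Nagel, and A.~Rouault, \emph{Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime}, arXiv:2004.13566.

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{MT} J.~Michor and G.~Teschl, \emph{Trace formulas in connection with scattering theory for quasi-periodic background}, arXiv:math/0506540.

\bibitem{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg, and P.~Yuditskii, \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), no.~3, 155--186.

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154.

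\bibitem{Si} B.~Simon, \emph{Ratio asymptotics and weak asymptotic measures for orthogonal polynomials on the real line}, J. Approx. Theory \textbf{126} (2004), 198--217.

\bibitem{Te} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Wi} H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\bibitem{Yu} P.~Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, Adv. Math. \textbf{323} (2018), 811--865; numbering as in arXiv:1505.00972.

\end{thebibliography}

\end{document}
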